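\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\sH}{\mathsf H}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sD}{\mathsf D}
\newcommand{\bq}{\mathbf q}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Eff}{\mathrm{Eff}}
\newcommand{\hgt}{\mathrm{ht}}

\begin{document}
\title[The strong form of Manin's conjecture for $\PGL_2$]
{The strong form of Manin's conjecture for one-sided equivariant compactifications of $\PGL_2$}
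\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the strong form of the Batyrev--Manin conjecture for every big line bundle on every smooth split one-sided equivariant compactification of $\PGL_2$ over $\bQ$. The height zeta function continues meromorphically past its first pole, and the number of rational points of height at most $B$ is $B^aP(\log B)$ up to a power-saving error.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over $\bQ$ with $-K_X$ big, and let $L$ be a big line bundle with height function $\sH_L$. Let $a(L)$ be the least $a$ for which $aL+K_X$ lies in the closed effective cone $\Eff(X)$, and let $b(L)$ be the codimension of the smallest face containing this class. Batyrev and Manin \cite{BM} predict that, away from an exceptional set, the number of rational points of height at most $B$ grows like $B^{a(L)}(\log B)^{b(L)-1}$. The strong form of the conjecture asks for all the lower powers of $\log B$ and for an error term which saves a power of $B$. Harmonic analysis gives results of this strength for flag varieties \cite{FMT}, toric varieties \cite{BT, CLT01}, compactifications of vector groups \cite{CLT02}, and wonderful compactifications \cite{STBT}.

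Much less is known for a compactification of a non-commutative group to which only right translations extend. The $ax+b$ group was treated in \cite{TT} and \cite{Wang}. Takloo-Bighash and Tanimoto \cite{TBT} continued the height zeta function of one such compactification of $\PGL_2$, the blow-up of $\bP^3$ along a line. They found that its effective cone is larger than the cone spanned by the boundary, and that the trivial representation does not give the main term. Very recently Takloo-Bighash, Tanimoto and Tschinkel \cite{TBTT} obtained the leading term for one-sided compactifications of all semisimple groups. That theorem concerns the anticanonical height and has no error term. For isotropic groups such as $\PGL_2$, its proof controls the cusp by a height inequality of Vojta type.

In this paper we prove the strong form for $G=\PGL_2$ and all big line bundles. Let $X$ be a smooth projective variety over $\bQ$ which contains $G$ as a dense open subset, such that right multiplication extends to $X$. We call $X$ \emph{split} if every irreducible component of $X\setminus G$ is geometrically irreducible. As in \cite{TBT}, our adelic metrics are smooth at infinity and invariant under $G(\bZ_p)$ at every prime $p$.

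\begin{theo}\label{main}
Let $X$ be split and let $L$ be big. There are $\delta>0$ and a polynomial $P$ of degree $b(L)-1$, with positive leading coefficient, such that
\[
\#\{\gamma\in G(\bQ)\mid \sH_L(\gamma)\le B\}=B^{a(L)}P(\log B)+O(B^{a(L)-\delta}).
\]
For $L=-K_X$ the leading coefficient is the one predicted by Peyre \cite{Peyre}.
\end{theo}

We do not assume that the boundary has normal crossings or that $L$ is nef, and no form of Vojta's inequality is used. For example, $X$ may be the blow-up of $\bP^3$ along $r$ rational lines in one ruling of the quadric $\det=0$. The case $r=1$ is that of \cite{TBT}. For $r\ge3$ the connected automorphism group of $X$ is $G$ itself. By the Tauberian theorem \cite[Theorem A.1]{CLT01}, Theorem \ref{main} follows from the next statement and the computation of the constant in \S\ref{sect:peyre}.

\begin{theo}\label{zeta}
Under the same assumptions, the series $\sZ(s)=\sum_{\gamma\in G(\bQ)}\sH_L(\gamma)^{-s}$ converges for $\Re s>a(L)$. For some $\delta>0$ it continues meromorphically to $\Re s>a(L)-\delta$, with polynomial growth in vertical strips. Its only pole there is at $s=a(L)$ and has order $b(L)$.
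\end{theo}

The zeta function is a weighted sum over plane lattices. A boundary component along which the invariant volume form has a multiple pole contributes a Hecke operator, and hence a spectral gap. A component with a simple pole contributes only one lattice for each modulus. Lower order terms depend on the points which meet only components of the second kind, so we need equidistribution without any Hecke average.

Let $\cX=\SL_2(\bR)/\SL_2(\bZ)$ be the space of lattices in $\bR^2$ up to scaling. It carries an invariant probability measure and the metric induced by a right invariant Riemannian metric on $\SL_2(\bR)$. Put $\hgt(\Lambda)=\mathrm{covol}(\Lambda)/\min_{0\neq v\in\Lambda}\|v\|^2$. For $R\ge2$, call $f:\cX\to\bC$ \emph{$R$-regular} if $|f|\le1$, $f$ is $R$-Lipschitz, and $f$ vanishes where $\hgt>R$. Let $\ell_1,\dots,\ell_r$ be pairwise non-proportional primitive linear forms on $\bZ^2$, and put $\Delta=\prod_{i<j}\det(\ell_i,\ell_j)$. For pairwise coprime $q_1,\dots,q_r$, the lattice
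\[
\Lambda(\bq)=\{v\in\bZ^2\mid \ell_i(v)\equiv0 \bmod q_i\text{ for all }i\}
\]
has index $q=q_1\cdots q_r$.

\begin{theo}\label{equi}
For $r\ge3$ there are $C,\delta>0$, depending only on $r$, with the following property. Let the $\ell_i$ have coefficients bounded by $R$, and let $f$ be $R$-regular. Let $\eta>0$ and $Q=A_1\cdots A_r\ge2$, and suppose that $Q^\eta\le Y\le A_i\le (Q/Y)^{1/2}$ for all $i$. Let $\mathcal A_i\subset[A_i,2A_i]$ be any sets of squarefree integers prime to $\Delta$. Then
\[
\sum_{\substack{q_i\in\mathcal A_i\\ \text{pairwise coprime}}}\Big(f(\Lambda(\bq))-\int_\cX f\Big)\ll_{r,\eta}R^CQY^{-\delta}.
\]
\end{theo}

For $r=3$ these are essentially the lattices orthogonal to integer vectors, whose distribution was studied by Schmidt \cite{Schmidt}. In general there are about $Q$ of them among about $Q^2$ lattices of comparable index, and the large sieve alone just fails to give cancellation. We first show that the rows of their reduced bases take many values. We then bound high moments with Young's large sieve for rational numbers \cite{Young}.

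The second ingredient is an elementary estimate for the cusp, Proposition \ref{cusp}. A special case is a statement of $abc$ type: for all but $O(N^{3-\delta})$ pairwise coprime triples $n_i\in[N,2N]$, the equation $n_1^kx_1+n_2^kx_2+n_3^kx_3=0$ has no nonzero integer solution smaller than $N^{k/2-\epsilon}$. We prove it by expanding the $n_i$ in a small base and solving the resulting problem for polynomials.

Finally, we count in boxes for all the heights at once, as in \cite{Peyre21} and \cite{TBTT}. We do not evaluate the counts near the walls of the cone. It is enough to show that each count is almost invariant under translation in one of finitely many directions.

The splitting hypothesis is a limitation of the method. Conjugate boundary components lead to a single sum over the ideals of a number field, which lacks the product structure used in Theorem \ref{equi}.

Background is collected in \S\ref{sect:prelim}. The four steps of the proof occupy \S\ref{sect:cusp}--\S\ref{sect:zeta}. In \S\ref{sect:peyre} we find the order of the pole and the leading constant. Two sieve inequalities are deferred to an appendix.

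\section{Preliminaries}\label{sect:prelim}

Throughout, $\epsilon>0$ is arbitrarily small. Implied constants may depend on $\epsilon$, $X$ and the metrized line bundle.

\subsection{The boundary}
Let $D_\alpha$ be the components of $X\setminus G$. The group $G$ is affine, has no non-constant units, and has Picard group $\bZ/2$. So the $D_\alpha$ are divisors which freely generate a subgroup of index two in $\Pic(X)$. We identify $\Pic(X)_\bQ$ with the space of $\bQ$-divisors supported on the boundary. In particular $-K_X=\sum\kappa_\alpha D_\alpha$.

We recall the description of invariant valuations due to Luna and Vust \cite{LV}. For a nonzero linear form $\ell$ and a nonzero column vector $v$ over $\overline\bQ$, let $u_\alpha(\ell)$ be the order of the pole of $\ell(gv)^2/\det g$ along $D_\alpha$. By right invariance it does not depend on $v$. By the ultrametric inequality it is constant in $\ell$, except possibly on one line of forms, where it is smaller by an even integer. That line is rational because $X$ is split. Write $a_\alpha+b_\alpha$ for the generic value and $b_\alpha-a_\alpha$ for the least value.

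Fix pairwise non-proportional primitive integral forms $\ell_1,\dots,\ell_r$ which include all these exceptional forms and the two coordinates. Let $\ell_{i(\alpha)}$ be the form belonging to $\alpha$; if $a_\alpha=0$, choose $i(\alpha)$ arbitrarily. Put
\[
u_{\alpha,i}=u_\alpha(\ell_i)=a_\alpha+b_\alpha-2a_\alpha\mathbf 1_{i=i(\alpha)},\qquad C_i=\sum_\alpha u_{\alpha,i}D_\alpha.
\]
Then $C_i$ is linearly equivalent to twice the closure of $\{\ell_i(gv)=0\}$, for any $v\neq0$.

\begin{lemm}\label{sections}
If $D$ is supported on the boundary, then $H^0(X,D)\subset\bQ[G]$ is spanned by functions $\prod_i\ell_i(gv)^{m_i}/(\det g)^k$ with $\sum m_i=2k$. The cone $\Eff(X)$ is generated by the $D_\alpha$ and the $C_i$.
\end{lemm}

\begin{proof}
The space $H^0(X,D)$ is stable under right translation. By the Peter--Weyl decomposition it is spanned by the functions $F(gv)/(\det g)^k$, where $F$ runs over a space $M_k$ of binary forms of degree $2k$. The order of the pole along $D_\alpha$ is $k(a_\alpha+b_\alpha)-a_\alpha\,\mathrm{ord}_{\ell_{i(\alpha)}}F$. So $M_k$ is zero, or consists of all forms divisible by a certain monomial in the $\ell_i$. The coordinates are among the $\ell_i$, which gives the first claim. The second follows by taking the divisor of such a section.
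\end{proof}

\subsection{Local heights}
For $D$ supported on the boundary, fix an adelic metric as above. Let $\sH_{D,v}$ be the inverse of the norm of the canonical section at the place $v$. Using the maximum norm at primes and the Euclidean norm at infinity, put
\[
h_{i,v}(g)=\|\ell_i\circ g\|_v^2/|\det g|_v,\qquad |g|_v=\|g\|_v^2/|\det g|_v.
\]
The product formula gives $\prod_vh_{i,v}(\gamma)\ge1$ for $\gamma\in G(\bQ)$.

Suppose that $D$ is very ample. By Lemma \ref{sections} and Gauss's lemma, $\sH_{D,v}$ is the maximum of finitely many monomials $\prod_ih_{i,v}^{m_i/2}$, up to a bounded factor which equals $1$ for almost all $v$. Hence $|\log\sH_{D,v}|\ll_v1+\log|g|_v$ for every $D$. The measure $\sH_{-K_X,v}^{-1}\,dg$ is the local Tamagawa measure of the compact manifold $X(\bQ_v)$. Small negative powers of nonzero analytic functions are locally integrable, so for each $v$ and for small $\delta>0$ we have
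\begin{equation}\label{integrable}
\int_{G(\bQ_v)}\sH_{-K_X,v}(g)^{-1}|g|_v^{\delta}\,dg<\infty.
\end{equation}

Let $S$ be a sufficiently large finite set of primes, containing the divisors of $\Delta$, and let $p\notin S$. We identify $G(\bQ_p)/G(\bZ_p)$ with the set of lattices $\Lambda\subset\bZ_p^2$ not contained in $p\bZ_p^2$. There is at most one $i$ with $\ell_i(\Lambda)\ne\bZ_p$. We say that $\Lambda$ has \emph{type} $(i,a,b)$ if, for this $i$, we have $\ell_i(\Lambda)=p^a\bZ_p$ and $\Lambda$ has index $p^{a+b}$. If there is no such $i$, we put $a=0$ and ignore $i$. On this type $h_{j,p}=p^{a+b-2a\mathbf 1_{j=i}}$, so the $h_{j,p}$ determine the type.

There are $p^b(1+O(1/p))$ lattices of type $(i,a,b)$. They are among the sublattices of index $p^b$ of $\{v\mid \ell_i(v)\equiv0\bmod p^a\}$, whose number is also $p^b(1+O(1/p))$. By the preceding discussion $\sH_{D,p}=p^{\phi_D(i,a,b)}$, where $\phi_D$ is independent of $p$ and is homogeneous and piecewise linear in $(a,b)$. It takes integer values if $D$ is integral.

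\begin{lemm}\label{types}
The triples $(i(\alpha),a_\alpha,b_\alpha)$ are distinct types. On the type of $\alpha$ we have $\phi_{D_\beta}=\mathbf 1_{\alpha=\beta}$. The function $\phi_{-K_X}-b$ equals $1$ on these types and is at least $2$ on all other nonzero types.
\end{lemm}

\begin{proof}
The Tamagawa measure of a type is $p^{b-\phi_{-K_X}}(1+O(1/p))$. Consider the $\bZ_p$-points which meet $D_\alpha$ transversally in a suitably small dense open subset. They satisfy $h_{i,p}=p^{u_{\alpha,i}}$ and $\sH_{D_\beta,p}=p^{\mathbf 1_{\alpha=\beta}}$. Their measure is $(1+o(1))/p$ by the Lang--Weil estimate. The points outside $G(\bZ_p)$ which are not of this form for any $\alpha$ have measure $O(p^{-2})$. Now let $p\to\infty$.
\end{proof}

In particular $b_\alpha\ge0$, $\kappa_\alpha=b_\alpha+1$, and $\phi_{-K_X}-b\gg a+b$. If $b_\alpha=0$, then $a_\alpha=1$ by homogeneity, and there is at most one such $\alpha$ for each $i$.

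\subsection{The adjoint divisor}\label{adjoint}
The number $a(L)$ is positive and rational. We replace $L$ by $a(L)L$, so that $a(L)=1$ from now on. Write
\[
L+K_X=\sum_\alpha\rho_\alpha D_\alpha+\sum_ic_iC_i,\qquad\rho_\alpha,c_i\ge0.
\]
Let $J=\{\alpha\mid\rho_\alpha=0\}$. For $t\in\bR^J$ put $u_i(t)=\sum_\alpha u_{\alpha,i}t_\alpha$ and $\lambda(t)=\sum_ic_iu_i(t)$. The face of the dual of $\Eff(X)$ which annihilates $L+K_X$ is
\[
\cF=\{t\in\bR_{\ge0}^J\mid u_i(t)\ge0\text{ for all }i,\ \lambda(t)=0\},\qquad\dim\cF=b(L).
\]
Put $\lambda_v=\sum_ic_i\log h_{i,v}$ and $\sH'_v=\sH_{L,v}e^{-\lambda_v}$. Since $h_{i,v}\ll\sH_{C_i,v}$, we have $\sH_v'\gg\sH_{-K_X,v}$, with constant $1$ at primes outside $S$. On the type of $\alpha$ we have $\sH_p'=p^{\kappa_\alpha+\rho_\alpha}$.

For $n\in\bN^J$ we define
\[
q_i=q_i(n)=\prod_{i(\alpha)=i}n_\alpha^{a_\alpha},\qquad q=\prod_iq_i,\qquad m=m(n)=\prod_\alpha n_\alpha^{b_\alpha}.
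\]
Then $u_i(\log n)=\log(qm/q_i^2)$.

\subsection{Hecke operators}
Let $T_mf(\Lambda)$ be the average of $f$ over the $\sigma(m)$ sublattices of $\Lambda$ of index $m$. Passing to such a sublattice changes $\hgt$ by a factor of at most $m$, and $T_m$ does not increase Lipschitz constants. Fix a rotation of $\bR^2$, and let $\Lambda[x,y]$ be the image of $\bZ(1,0)+\bZ(x,y)$ under it. Put $f^0(y)=\int_0^1f(\Lambda[x,y])\,dx$.

\begin{lemm}\label{hecke}
Let $f$ be $R$-regular. The following hold uniformly in the rotation.
\begin{enumerate}
\item For $y\le1$ we have $f^0(y)=\int f+O(Ry^{1/15})$.
\item We have $\frac{\sigma(m)}mT_mf(\Lambda[x,y])=\sum_{d\mid m}d^{-1}f^0(d^2y/m)+O(Rm^\epsilon/y)$, and the error term has mean zero in $x$.
\item We have $T_mf(\Lambda)=\int f+O\big(Rm^\epsilon(\hgt(\Lambda)/m)^{1/60}\big)$.
\end{enumerate}
\end{lemm}

\begin{proof}
The sublattices of index $m$ of $\Lambda[x,y]$ are homothetic to $\Lambda[d(dx+j)/m,\,d^2y/m]$, with $d\mid m$ and $j\bmod m/d$. For fixed $d$ they are equally spaced on a closed horocycle, with gaps $O(1/y)$. This proves (2).

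The standard bounds towards the Ramanujan conjecture give $\|T_mf-\int f\|_2\ll m^{-1/5}$; see \cite{COU}. The ball of radius $\rho\le1$ about $\Lambda$ has measure $\gg(\rho/\hgt(\Lambda))^3$. Averaging over this ball with $\rho=m^{-1/15}$ gives
\begin{equation}\label{pointwise}
T_mf(\Lambda)={\textstyle\int} f+O(R\,\hgt(\Lambda)^2m^{-1/15}).
\end{equation}
For (1), choose a prime $p$ with $1\le py\le2$ and integrate \eqref{pointwise} for $T_pf(\Lambda[x,py])$ over $x$.

If $\hgt(\Lambda)\le m^{1/60}$, then (3) follows from \eqref{pointwise}. Otherwise write $\Lambda=\Lambda[x,y]$ with $y=\hgt(\Lambda)$, which we may assume to be at most $m$. In (2), evaluate the terms with $d\le(m/y)^{1/4}$ by (1) and bound the others trivially.
\end{proof}

\section{Step one: the cusp}\label{sect:cusp}

Suppose that the $q_i$ are pairwise coprime and prime to $\Delta$. If $v_i$ generates $\bZ^2\cap\ker\ell_i$, then $(q/q_i)v_i$ generates $\Lambda(\bq)\cap\ker\ell_i$. So $\hgt(\Lambda(\bq))\gg q_i^2/q$. We show that this is usually the only reason for $\Lambda(\bq(n))$ to lie in the cusp. The argument works for arbitrary exponents $a_\alpha\ge0$.

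\begin{prop}\label{cusp}
For every $\eta>0$ there is $\delta>0$ with the following property. Let $1\le N_\alpha\le e^T$. Among the $n$ with pairwise coprime coordinates $n_\alpha\in[N_\alpha,2N_\alpha]$, all but $O_\eta(e^{-\delta T}\prod N_\alpha)$ satisfy
\[
\hgt(\Lambda(\bq(n)))\ll_\eta e^{\eta T}\max\big(1,\max_iq_i^2/q\big).
\]
\end{prop}

We begin with the analogue for polynomials, which is an instance of the Grauert--M\"ulich argument. Fix degrees $d_\alpha\ge0$. For $f_\alpha\in\bQ[t]$ of degree $d_\alpha$, let $P_i$ be the product of the non-constant $f_\alpha^{a_\alpha}$ with $i(\alpha)=i$. Put
\[
M_f=\{v\in\bQ[t]^2\mid \ell_i(v)\equiv0\bmod P_i\text{ for all }i\},\qquad d=\sum_i\deg P_i.
\]
If the $P_i$ are pairwise coprime, then $M_f$ has a reduced basis $v_1,v_2$, of degrees $e_1\le e_2$. This means that $e_1+e_2=d$ and $\deg(p_1v_1+p_2v_2)=\max_j(\deg p_j+e_j)$ for all $p_1,p_2\in\bQ[t]$.

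\begin{lemm}\label{generic}
If the non-constant $f_\alpha$ lie outside a proper Zariski closed set, then the $P_i$ are pairwise coprime and
\[
e_2\le E:=\max\big((d+1)/2,\ \max_i\deg P_i\big).
\]
\end{lemm}

\begin{proof}
We have to exclude nonzero $v\in M_f$ of degree less than $d-E$. This is an open condition, so we may take $f_\alpha=\prod_j(t-z_{\alpha,j})$ with independent variables $z_{\alpha,j}$. We omit those $\alpha$ with $a_\alpha=0$.

Suppose that $v$ is such a vector, and let $z$ be one of the variables. Differentiating the congruences shows that $\det(v,\partial v/\partial z)$ is divisible by $\prod_iP_i/(t-z)$. Its degree is at most $2\deg v<d-1$, so it vanishes. Thus the direction of $v$ is independent of all the variables, and $v=\mu v_0$ with $\mu$ a polynomial in $t$ and $v_0\in\bQ[t]^2$ primitive.

There is at most one $i$ with $\ell_i(v_0)=0$. For every other $i$ the polynomial $\ell_i(v_0)\in\bQ[t]$ is prime to $P_i$, so $P_i$ divides $\mu$. Hence $\deg v\ge d-\max_i\deg P_i$, a contradiction.
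\end{proof}

\begin{proof}[Proof of Proposition \ref{cusp}]
Let $K$ be a large integer and put $V=e^{T/K}$. We may assume that $V$ is large. Implied constants in exponents will be independent of $K$, while the others may depend on it. Put $d_\alpha=\max(0,\lfloor\log N_\alpha/\log V\rfloor-1)$.

For an integer $t_0\in[V,2V]$, write $n_\alpha=f_\alpha(t_0)$, where $f_\alpha\in\bZ[t]$ has degree $d_\alpha$ and its non-leading coefficients lie in $[0,t_0)$. The tuples $f$ so obtained lie in a box which is independent of $t_0$ and has $O(\prod N_\alpha)$ elements. In this box all coefficients are $O(V^2)$, and each coefficient of a non-constant $f_\alpha$ takes at least $V$ values. So Lemma \ref{generic} fails for $O(V^{-1}\prod N_\alpha)$ tuples $f$.

We show that for every other $f$, the required bound fails at $n=f(t_0)$ for only $O(1)$ values of $t_0$. There are then $O(\prod N_\alpha)$ bad pairs $(f,t_0)$. Each bad $n$ gives $\gg V$ of them, so the proposition follows with $\delta=1/K$.

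Put $h=\lceil\sqrt K\rceil$ and $E'=\lceil E\rceil+h=O(K)$. Consider the lattice of all $(v,p_1,\dots,p_r)\in\bZ[t]^{2+r}$ with $\deg v\le E'$ and $\ell_i(v)=p_iP_i$. Its rank is $k=(E'-e_1+1)+(E'-e_2+1)$. It is defined by $O(K)$ linear equations with integer coefficients $\ll V^{O(1)}$, so its covolume is $\ll V^{O(K)}$. All its successive minima are at least $1$. By Minkowski's second theorem, it contains $k-h$ independent vectors of length $\ll V^{O(K/h)}=V^{O(\sqrt K)}$.

Vectors whose components $v$ are proportional over $\bQ(t)$ span a space of dimension at most $E'-e_1+1<k-h$. So among these short vectors there are two with $\det(v,v')\ne0$. If $t_0$ is not one of the $O(K)$ roots of this determinant, then $v(t_0)$ and $v'(t_0)$ are independent. After multiplication by the constant factors $f_\alpha^{a_\alpha}\ll V^{O(1)}$, they lie in $\Lambda(\bq(n))$.

Since $q_i=V^{\deg P_i+O(1)}$, the second minimum $\mu_2$ of $\Lambda(\bq(n))$ satisfies
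\[
\mu_2\ll V^{E+O(\sqrt K)}\ll e^{O(T/\sqrt K)}\max\big(q^{1/2},\max_iq_i\big).
\]
Finally $\hgt(\Lambda(\bq(n)))\asymp\mu_2^2/q$, and we choose $K$ large in terms of $\eta$.
\end{proof}

\section{Step two: equidistribution without Hecke operators}\label{sect:equi}

We prove Theorem \ref{equi}. In this section $U\lesssim U'$ means $U\ll_{r,\eta,\epsilon}R^{O(1)}Q^\epsilon U'$, where the exponent of $R$ depends only on $r$. Tuples of moduli are always pairwise coprime and prime to $\Delta$, with $q_i\in[A_i,2A_i]$.

A vector on which no $\ell_i$ vanishes, of length $\ll Q$, lies in $\lesssim1$ of the lattices $\Lambda(\bq)$, by the divisor bound. There are $O(Q/Z)$ nonzero vectors with $\|v\|^2\ll Q/Z$. So for any number of forms, any box, and any $Z\ge1$,
\begin{equation}\label{easycusp}
\hgt(\Lambda(\bq))\le\max\big(Z,\max_iq_i^2/q\big)\quad\text{for all but $\lesssim Q/Z$ tuples.}
\end{equation}

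Order the forms so that $A_1\ge\dots\ge A_r$, and put $A=A_r$ and $Q'=Q/A$. After a change of variables in $\SL_2(\bZ)$, which replaces $R$ by $R^{O(1)}$, the form $\ell_r$ is the second coordinate. For $\bq'=(q_1,\dots,q_{r-1})$ with product $q'$, let the columns of $g=g(\bq')$ be a positively oriented reduced basis of $\Lambda(\bq')$. Let $w=w(\bq')=(w_1,w_2)$ be the bottom row of $g$. It is primitive, and $|w_1w_2|\ll Q'$. We have
\begin{equation}\label{frame}
\Lambda(\bq',a)=g\Lambda_{w,a},\qquad \Lambda_{w,a}=\{v\in\bZ^2\mid w\cdot v\equiv0\bmod a\}.
\end{equation}

\subsection{The rows take many values}
Put $M=A_1/A_2$ if $r=3$, and $M=\max(A_1/A_2,A_3)$ if $r\ge4$. The inductive step below is in the spirit of Gallagher's larger sieve \cite{Gallagher}.

\begin{lemm}\label{rows}
For every finite $W\subset\bZ^2$, the number of $\bq'$ with $w(\bq')\in W$ is $\lesssim(MQ'|W|)^{1/2}$.
\end{lemm}

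\begin{proof}
For $i<r$ let $(\alpha_i,\beta_i)$ be the coefficients of $\ell_i$. Then $\alpha_i$ divides $\Delta$. For $I\subset\{1,\dots,r-1\}$ put $q_I=\prod_Iq_i$ and $Q_I=\prod_IA_i$. Let $\nu\bmod q_I$ solve $\alpha_i\nu+\beta_i\equiv0\bmod q_i$ for $i\in I$, and put $x_I=\nu/q_I\in\bR/\bZ$. Let $E_I$ be the number of pairs of tuples indexed by $I$ with $\|x_I-\tilde x_I\|\le1/Q_I$. Multiplying $1/Q_I$ by a constant changes $E_I$ by a bounded factor.

Take first $I=\{1,\dots,r-1\}$. The top row of $g$ has entries $w_j^*=\nu w_j+q'k_j$ with $k_1w_2-k_2w_1=1$. The basis is reduced, so $|w_j^*|\le2|w_j|$ for some $j$. For this $j$ we have $x_I=-k_j/w_j+O(1/Q')$. Thus $w$ confines $x_I$ to $O(1)$ intervals of length $1/Q'$. By Cauchy's inequality the number in question is $\ll(|W|E_I)^{1/2}$. It remains to prove that $E_I\lesssim MQ'$.

For $I=\{1,2\}$ we have
\[
\alpha_1\alpha_2x_I\equiv(\alpha_2\beta_1-\alpha_1\beta_2)\frac{\overline{q_1}}{q_2}-\frac{\alpha_2\beta_1}{q_1q_2}\pmod1,
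\]
where $\overline{q_1}$ is the inverse of $q_1$ modulo $q_2$. The first term is a reduced fraction of denominator at most $2A_2$, and it determines $q_2$ and $q_1\bmod q_2$. Distinct fractions of this kind are $\gg A_2^{-2}$ apart. Hence
\begin{equation}\label{base}
\text{an interval of length $1/A_1A_2$ contains $x_{\{1,2\}}$ for $\lesssim A_1/A_2$ pairs $(q_1,q_2)$.}
\end{equation}
In particular $E_{\{1,2\}}/Q_{\{1,2\}}\lesssim A_1/A_2$.

Now let $I'=I\cup\{j\}$ with $j\notin I$. By Cauchy's inequality, $E_{I'}$ is $O(A_j)$ times the number of pairs counted by $E_{I'}$ which have $q_j=\tilde q_j$. For such a pair, choose integer representatives $\nu,\tilde\nu$ with $|\nu/q_{I'}-\tilde\nu/\tilde q_{I'}|\le1/Q_{I'}$. Then $|\nu/q_I-\tilde\nu/\tilde q_I|\le2/Q_I$. So there are $O(E_I)$ choices for the two tuples indexed by $I$, and then $O(1)$ choices for $k=\nu\tilde q_I-\tilde\nu q_I$. The modulus $q_j$ divides
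\[
\alpha_jk+\beta_j(\tilde q_I-q_I)=(\alpha_j\nu+\beta_j)\tilde q_I-(\alpha_j\tilde\nu+\beta_j)q_I.
\]
If this integer is nonzero, there are $\lesssim1$ choices for $q_j$. If it is zero, then $q_I=\tilde q_I$, because $\alpha_j\nu+\beta_j$ is prime to $q_I$ and $\alpha_j\tilde\nu+\beta_j$ is prime to $\tilde q_I$. This second case gives $\lesssim Q_{I'}$ pairs. Therefore
\[
E_{I'}\lesssim A_j(E_I+Q_{I'}),\qquad\text{that is,}\qquad E_{I'}/Q_{I'}\lesssim E_I/Q_I+A_j.
\]
Adding the indices $3,\dots,r-1$ in turn completes the proof.
\end{proof}

Lemma \ref{rows} falls just short for four moduli of the same size. In that case a square divisor appears. Put $\epsilon_0=10^{-3}$.

\begin{lemm}\label{four}
Let $r=4$ and $A_1\le AQ^{\epsilon_0}$. If $|W|\lesssim A^2Q^{4\epsilon_0}$, then the number of $\bq'$ with $w(\bq')\in W$ is $\lesssim Q'Q^{-\epsilon_0}$.
\end{lemm}

\begin{proof}
We have $A^3\le Q'\le A^3Q^{3\epsilon_0}$ and $Q\le A^5$. By \eqref{easycusp} we may discard the tuples with $\hgt(\Lambda(\bq'))\gg Q^{\epsilon_0}$. Let $N$ count the remaining tuples with $w\in W$. We may assume that every element of $W$ occurs.

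For $i\le3$ write $\ell_i\circ g=q_iz_i$ with $z_i\in\bZ^2$. Then $\|z_i\|^2\lesssim AQ^{4\epsilon_0}$. Group the tuples according to $(z_1,z_2)$; there are $\lesssim A^2Q^{8\epsilon_0}$ groups. With $\Delta_{ij}=\det(\ell_i,\ell_j)$ we have $\det(z_1,z_2)=\Delta_{12}q_3$ and
\[
\Delta_{12}w=\Delta_{42}q_1z_1+\Delta_{14}q_2z_2,\qquad\Delta_{12}q_3z_3=\Delta_{32}q_1z_1+\Delta_{13}q_2z_2.
\]
So two distinct tuples in one group have the same $q_3$, and
\[
\det(w,\tilde w)=\frac{\Delta_{42}\Delta_{14}}{\Delta_{32}\Delta_{13}}\,q_3^2\det(z_3,\tilde z_3).
\]
This is nonzero, since $q_1\tilde q_2\ne\tilde q_1q_2$. As $q_3$ is prime to $\Delta$, it equals $kq_3^2$ for an integer $k$ with $|k|\lesssim AQ^{4\epsilon_0}$.

By Lemma \ref{squaresieve} with $P\asymp A^{1/2}$, there are $\lesssim A^{7/2}Q^{8\epsilon_0}$ such pairs $(w,\tilde w)\in W^2$. Each leaves $\lesssim1$ choices for $q_3$. Together $w$ and $q_3$ confine $x_{\{1,2\}}=q_3x_{\{1,2,3\}}$ to $O(1)$ intervals of length $1/A_1A_2$. By \eqref{base}, each of the two tuples then has $\lesssim Q^{\epsilon_0}$ possibilities. Cauchy's inequality gives
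\[
N^2\lesssim A^2Q^{8\epsilon_0}\big(N+A^{7/2}Q^{10\epsilon_0}\big).
\]
Hence $N\lesssim A^{11/4}Q^{9\epsilon_0}\le Q'Q^{-\epsilon_0}$.
\end{proof}

\subsection{Moments}
Give $\mathcal P=\prod_p\bP^1(\bF_p)$ the uniform probability measure. A primitive vector $w\in\bZ^2$ defines a point of $\mathcal P$. For squarefree $d$, call a function on $\mathcal P$ \emph{new of level $d$} if it depends only on the coordinates at the primes dividing $d$, and has mean zero in each of them.

\begin{lemm}\label{moments}
There is $\delta_1=\delta_1(r)>0$ with the following property. Let $\Psi=\sum_{d\le2A}\psi_d$, where $\psi_d$ is new of level $d$ and $|\psi_d|\le2\tau(d)$, with $\tau$ the divisor function. Then $|\Psi(w(\bq'))|\le AY^{-\delta_1}$ for all but $\lesssim Q'Y^{-\delta_1}$ tuples $\bq'$.
\end{lemm}

\begin{proof}
A product of $2k$ functions $\psi_{d_j}$ or $\overline{\psi_{d_j}}$ has mean zero unless $d_1\cdots d_{2k}$ is squarefull. Hence $\|\Psi^k\|_2^2\ll_kA^{k+\epsilon}$. Let $W$ be the set of rows $w(\bq')$ at which $|\Psi|>\beta A$, where $0<\beta\le1$. We apply Lemma \ref{largesieve} to $\Psi^k$, with $N=(2A)^k$. For $1\le k\le1/\eta$ it gives
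\begin{equation}\label{exceptional}
|W|\lesssim\beta^{-2k}\big(Q'A^{-k}+A^k\big).
\end{equation}
In the situation of Lemma \ref{four}, take $k=1$ and $\beta=Q^{-\epsilon_0/2}$, and apply that lemma.

In the other cases put $\Omega=Q'/M^2A$. If $M=A_1/A_2$, then $\Omega=(Q/A_1^2)(A_2/A)^2$. If $M=A_3$, then $\Omega\ge A_1$ for $r\ge5$, and $\Omega\ge A_1/A>Q^{\epsilon_0}$ for $r=4$. Thus, for some $c=c(r)>0$,
\[
\Omega\ge\min\big(Y(A_2/A)^2,\ Q^c\big).
\]
Choose $k\ge1$ with
\[
M\Omega^{1/2}\le A^k\le AM\Omega^{1/2}=Q'/M\Omega^{1/2},
\]
and put $\beta=\Omega^{-1/8k}$. Then $k\le\log Q/\log A\le1/\eta$, and \eqref{exceptional} gives $|W|\lesssim Q'/M\Omega^{1/4}$. By Lemma \ref{rows}, the number of tuples with $w\in W$ is $\lesssim Q'\Omega^{-1/8}\le Q'\beta$.

It remains to check that $\beta\le Y^{-\delta_1}$. This will follow from
\[
\log\Omega\,\log A\gg_r\log Q\,\log Y.
\]
Since $A_1\le Q^{1/2}$, we have $A_2\ge Q^{1/2r}$. If $A\le A_2^{1/2}$, then $\log\Omega\gg\log Q$ and $A\ge Y$. Otherwise $\log A\gg\log Q$ and $\log\Omega\gg\log Y$.
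\end{proof}

\subsection{The proof of Theorem \ref{equi}}
Put $f_0=f-\int f$. For squarefree $cd$ define
\[
\psi_{c,d}(g,w)=\sum_{d'\mid d}\mu(d/d')\,(T_{cd/d'}f_0)(g\Lambda_{w,d'}).
\]
The average of $f_0(g\Lambda_{w,cd})$ over the coordinates of $w$ at the primes dividing $c$ is $T_cf_0(g\Lambda_{w,d})$. So $\psi_{c,d}(g,\cdot)$ is new of level $d$. It is bounded by $2\tau(d)$, and by \eqref{frame}
\[
f_0(\Lambda(\bq',a))=\sum_{cd=a}\psi_{c,d}(g,w).
\]

Let $Z$ be a small power of $Y$. The terms with $c>Z$ contribute
\[
\lesssim\sum_{Z<c\le2A}\ \sum_{\bq'}\ \sum_{A\le cd\le2A}|T_cf_0(\Lambda(\bq',d))|.
\]
For fixed $c$, \eqref{easycusp} shows that $\hgt(\Lambda(\bq',d))\ll\max(c^{1/2},c/Y)$ for all but $\lesssim Qc^{-3/2}$ tuples. By Lemma \ref{hecke}(3), the contribution is $\lesssim Q(Z^{-1/120}+Y^{-1/60})$.

For $c\le Z$ we remove the condition $(a,q')=1$ by M\"obius inversion over $j\mid(a,q')$. The terms with $j>Z$ contribute $\lesssim Q/Z$. We are left with at most $Z^2$ sums of the shape
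\[
\sum_{\bq'}\Big|\sum_{d\in\mathcal D}\psi_{c,d}(g(\bq'),w(\bq'))\Big|,
\]
in which $c$ and $\mathcal D\subset[1,2A]$ do not depend on $\bq'$.

The matrix $g/\sqrt{q'}$ is a rotation times $y^{-1/2}\left(\begin{smallmatrix}1&x\\0&y\end{smallmatrix}\right)$, with $|x|\le1/2$ and $1\ll y\ll Q$. For the right invariant metric, these matrices are covered by $O(\rho^{-3}\log Q)$ balls of radius $\rho$. Replacing $g$ by the center of its ball costs $\lesssim\rho Q$. For each center, Lemma \ref{moments} applies. So each of our sums is $\lesssim Q(\rho+\rho^{-3}Y^{-\delta_1})$.

Take $\rho=Y^{-\delta_1/4}$ and $Z=Y^{\delta_1/12}$. The factors $Q^\epsilon$ are absorbed because $Y\ge Q^\eta$. This proves Theorem \ref{equi}. \qed

\section{Step three: a multiple Dirichlet series}\label{sect:series}

We return to the fixed forms of \S\ref{sect:prelim}. Let $\Lambda_0\subset\bZ^2$ have index at most $R$. Let $n_0\le R$ be divisible by the primes of $S$ and by those dividing this index. Call $n\in\bN^J$ \emph{admissible} if $\prod n_\alpha$ is squarefree and prime to $n_0$, and then put $\Lambda_n=\Lambda_0\cap\Lambda(\bq(n))$.

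A \emph{test function of size $R$} is a function $f$ on $\cX\times\bR$ which is $R$-regular in the first variable, is $R$-Lipschitz in the second, and satisfies $|f(\Lambda,\lambda)|\le Re^{-\lambda/2}$. Define
\[
F(n)=\frac{\sigma(m)}m\,T_mf\big(\Lambda_n,\lambda(\log n)\big),\qquad\sD(z)=\sum_{n\text{ admissible}}F(n)\prod_{\alpha\in J}n_\alpha^{-1-z_\alpha}.
\]
Consider the cones cut out of $\bR_{\ge0}^J$ by the vanishing of some of the linear forms $t_\alpha$ and $u_i$. Choose a nonzero vector in each nonzero cone, and let $\Xi$ be the resulting finite set.

\begin{prop}\label{series}
There are $C,\delta>0$, depending only on $X$ and $L$, such that $\sD(z)\prod_{\xi\in\Xi}\langle\xi,z\rangle$ extends holomorphically to $\Re z_\alpha>-\delta$. If $0<\delta'<\delta$ and all $|\Re z_\alpha|\le\delta'$, it is $O_{\delta'}(R^{C\delta'}(1+|z|)^C)$.
\end{prop}

For $0<\tau\le1/2$ and $t\in\bR^J$, let $\cS(t)$ be the sum of $F(n)/\prod n_\alpha$ over the admissible $n$ with $\log n\in t+[0,\tau)^J$. Since $\sigma(m)/m\le\prod n_\alpha/\varphi(n_\alpha)$, we have $\cS(t)\ll1$.

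\begin{lemm}\label{invariance}
There is $\delta>0$ with the following property. Let $T=\max_\alpha t_\alpha$, and suppose that $R\le e^{\delta T}$. Then there is $\xi\in\Xi$ such that, uniformly in $\tau$ and for all $t'=t+O(1)$,
\[
\cS(t')-\cS(t'+\tau\xi)\ll e^{-\delta T}.
\]
\end{lemm}

\begin{proof}[Proof of Proposition \ref{series}]
Let $\nabla$ be the product over $\xi\in\Xi$ of the difference operators with step $\tau\xi$. These operators commute, so the lemma gives $\nabla\cS(t)\ll\min(1,Re^{-\delta T})$. This function vanishes unless all $t_\alpha\ge-O(1)$. For $\Re z_\alpha>0$ we have
\begin{equation}\label{laplace}
\int\nabla\cS(t)e^{-\langle z,t\rangle}dt=\sD(z)\prod_\alpha\frac{e^{\tau z_\alpha}-1}{z_\alpha}\prod_{\xi\in\Xi}\big(1-e^{\tau\langle\xi,z\rangle}\big).
\end{equation}
For small $\delta'$, the integral converges when $\Re z_\alpha\ge-\delta'$ and is $O(R^{C\delta'})$. If $\tau(1+|z|)$ is a small constant, the factors on the right are $\tau$ and $\tau\langle\xi,z\rangle$, up to holomorphic functions of absolute value $\asymp1$.
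\end{proof}

\begin{proof}[Proof of Lemma \ref{invariance}]
We may assume that $T$ is large and that all $t_\alpha\ge-O(1)$.

\emph{Large and small variables.} Fix a small $\theta>0$. For some $1\le j\le|J|+r+1$, none of the numbers $t_\alpha$ and $|u_i(t)|$ lies in $(\theta^{j+1}T,\theta^jT]$. Put $Y=\exp(\theta^jT)$. Call $\alpha$, or $u_i$, \emph{large} if the corresponding number exceeds $\log Y$. Otherwise that number is at most $\theta\log Y$, and we call it \emph{small}.

The small forms are at most $\theta^2$ in absolute value at $t/T$. By compactness, if $\theta$ is small enough they have a common nonzero zero in $\bR_{\ge0}^J$. So there is $\xi\in\Xi$ which is supported on the large $\alpha$ and is annihilated by every small $u_i$.

We may assume that $R\le Y^\theta$. Below, $c$ denotes various positive constants. They and the constants in $O(\theta)$ do not depend on $\theta$. An error is \emph{negligible} if it is $O(e^{-\delta T})$ for some $\delta>0$. In particular $e^{\epsilon T}Y^{O(\theta)-c}$ is negligible.

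Every sublattice of index $m$ in $\Lambda_n$ satisfies
\begin{equation}\label{support}
\hgt\gg R^{-O(1)}e^{-u_i(\log n)}.
\end{equation}
So $F$ vanishes if some $u_i$ is large and negative. If there is no such $u_i$, but some $u_i$ with $c_i>0$ is large, then $\lambda(t)\gg\log Y$ and $F$ is negligible. We may therefore assume that every large $u_i$ is positive and has $c_i=0$. Then $\lambda(\xi)=0$.

\emph{Invariant summands.} Fix the small variables. By M\"obius inversion, the admissible values of the large variables in a residue class modulo $k$ have a natural density. It is attained, in any box with coordinates $\asymp e^{t_\alpha}$, with an error $O(Y^{-1/4}\prod e^{t_\alpha})$, the product being over the large $\alpha$.

Consider a summand $\phi(n,\log n)$, where $\phi$ is bounded by $K$, is periodic modulo $k$ in its first argument, and is $K$-Lipschitz and invariant under $\bR\xi$ in its second. Subdividing the box and comparing sums with integrals, we find:
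\begin{equation}\label{model}
\text{its sums over the boxes at $t'$ and $t'+\tau\xi$ differ by $O\big((kK)^{O(1)}Y^{-c}\big)$.}
\end{equation}

\emph{A model for $F$.} Number the forms so that $u_1(t)$ is the least of the $u_i(t)$. Choose the rotation in the definition of $\Lambda[x,y]$ so that it takes the first axis to $\ker\ell_1$. Then $\Lambda_n$ is homothetic to $\Lambda[x,y]$ with
\[
y=y_0q_1^2/q,\qquad y/m=y_0e^{-u_1(\log n)},
\]
where $y_0=R^{O(1)}$ does not depend on $n$. Put
\[
F^*(n)=\sum_{d\mid m}d^{-1}f^0\big(d^2y/m,\ \lambda(\log n)\big).
\]
The conclusion of the lemma holds for $F^*$. Indeed, the terms with $d>Y^c$ are negligible. If $u_1$ is small, then \eqref{model} applies to each remaining term, with $k=d$. If $u_1$ is large, we first replace $f^0$ by $\int_\cX f$, using Lemma \ref{hecke}(1). We now compare $F$ with $F^*$, except in Case 2, which we treat directly.

\emph{Case 1: some large $\alpha$ has $b_\alpha>0$.} Then $m\gg Y$. If $y\ge Y^{1/2}$, then $F-F^*$ is negligible by Lemma \ref{hecke}(2). If $y<Y^{1/2}$, then Proposition \ref{cusp} gives $\hgt(\Lambda_n)\le Y^{3/4}$ outside a negligible set of $n$. By Lemma \ref{hecke}(3) and (1), both $F$ and $F^*$ are then negligibly close to $\frac{\sigma(m)}m\int_\cX f$.

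In the remaining cases every large $\alpha$ has $(a_\alpha,b_\alpha)=(1,0)$, and the indices $i(\alpha)$ of the large $\alpha$ are distinct. For such $\alpha$,
\begin{equation}\label{toric}
u_{i(\alpha)}(t)=\sum_{\beta\ne\alpha\text{ large}}t_\beta-t_\alpha+O(\theta\log Y).
\end{equation}
The other $u_i$ are greater than these. So we may label the large variables $n_1,\dots,n_l$, with $n_i$ attached to $\ell_i$. We have $l\ge2$, since no $u_i$ is large and negative. Fix the small variables. Then $m=Y^{O(\theta)}$ is fixed, and
\[
\Lambda_n=\{v\in\Lambda^\flat\mid\ell_i(v)\equiv0\bmod n_i\text{ for }i\le l\},
\]
where $\Lambda^\flat$ is a fixed lattice whose index is $Y^{O(\theta)}$ and is prime to $n_1\cdots n_l$.

\emph{Case 2: $l=2$.} By \eqref{toric}, $u_1$ is small. In the coordinates $(\ell_1,\ell_2)$ we have $\Lambda_n=\mathrm{diag}(n_1,n_2)\Lambda^*$, where $\Lambda^*$ depends only on $n_1,n_2$ modulo an integer $k=Y^{O(\theta)}$. So $F$ depends only on these residues, on $\log(n_1/n_2)$, and on $\lambda(\log n)$. The last two are invariant under $\xi$, and \eqref{model} applies to $F$ itself.

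\emph{Case 3: $l\ge3$ and $u_1$ is large.} Then all the $u_i$ are large and positive. Choose a reduced basis of $\Lambda^\flat$. Freeze $\lambda(\log n)$ and $\prod n_\alpha^{-1}$ on boxes of logarithmic side $Y^{-c}$. By \eqref{toric}, Theorem \ref{equi} applies to $T_mf$ on each of these boxes, with $Y^{1/2}$ in place of $Y$ and $Y^{O(\theta)}$ in place of $R$. Its exponents do not depend on $\eta$, and hence not on $\theta$. So we may replace $F$ by $\frac{\sigma(m)}m\int_\cX f$, and thus by $F^*$.

\emph{Case 4: $l\ge3$ and $u_1$ is small.} Put $N_1=e^{t_1}$. Then $y=Y^{O(\theta)}$ and $n_2\cdots n_l=N_1Y^{O(\theta)}$. Fix $n_2,\dots,n_l$, and let $\Lambda'\supset\Lambda_n$ be the lattice obtained by omitting the congruence modulo $n_1$. We have $\Lambda'=\mu\Lambda[x',y']$ with $\mu=N_1Y^{O(\theta)}$ and $\mu y'=Y^{O(\theta)}$. Moreover $\Lambda_n=\mu\Lambda[n_1x',n_1y']$.

A nonzero vector of $\Lambda'$ has length $\gg Y$, because $\ell_2$ or $\ell_3$ does not vanish on it. For $h\ge1$ there is such a vector of length at most $Y^{O(\theta)}(N_1\|hx'\|+h)$. Hence
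\[
\|hx'\|\ge Y^{1/2}/N_1\qquad(1\le h\le Y^{1/2}).
\]
Detect the conditions that $n_1$ be squarefree and coprime to the other variables and to $n_0$ by M\"obius inversion, truncating both sums at $Y^{1/10}$. Summing geometric series gives
\[
\sum_{n_1}e^{2\pi ihn_1x'}\ll e^{\epsilon T}N_1Y^{-1/10}\qquad(0<|h|\le Y^{1/5}),
\]
where $n_1$ runs over the admissible values in any subinterval of its range.

The function $x\mapsto T_mf(\Lambda[x,y],\lambda)$ is $Y^{O(\theta)}$-Lipschitz. Freeze $y$, $\lambda$ and $1/n_1$ on short intervals, and approximate this function by its Fej\'er polynomial of degree $Y^c$. Only the constant term contributes more than a negligible amount. By Lemma \ref{hecke}(2), that term gives $F^*$.
\end{proof}

\section{Step four: the height zeta function}\label{sect:zeta}

The quotient $G(\bQ)/G(\bZ)$ is the set of homothety classes of lattices in $\bQ^2$. It is the restricted product of the $G(\bQ_p)/G(\bZ_p)$. For $\Lambda\in\cX$ and $\lambda\in\bR$ put
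\[
\Phi_s(\Lambda,\lambda)=\sum_g\sH_\infty'(g)^{-s}\exp\big(-s\max(\lambda+\lambda_\infty(g),0)\big),
\]
where $g\in G(\bR)$ runs over the elements with $g\bZ^2$ homothetic to $\Lambda$. Since $\sum_v\lambda_v\ge0$ on $G(\bQ)$, we have
\begin{equation}\label{unfold}
\sZ(s)=\sum_\Lambda\prod_p\sH_p'(\Lambda)^{-s}\cdot\Phi_s\Big(\Lambda,\sum_p\lambda_p(\Lambda)\Big).
\end{equation}
In this section $\delta_0>0$ is small, $|\Re s-1|\le\delta_0$, and $z_\alpha=\kappa_\alpha(s-1)$.

\subsection{The archimedean place}
Use a smooth dyadic partition of unity to write $\Phi_s=\sum_{j\ge0}\Phi_{s,j}$, where $\Phi_{s,j}$ involves only $g$ with $|g|_\infty\asymp2^j$.

\begin{lemm}
A fixed constant multiple of $2^{\delta_0j}\Phi_{s,j}$ is a test function of size $(2^j(2+|s|))^{O(1)}$.
\end{lemm}

\begin{proof}
The vector fields generating right translation extend to $X$ and are tangent to each $D_\alpha$. So $\log\sH'_\infty$, like $\lambda_\infty$, has bounded derivatives along them. The sum defining $\Phi_s$ is over a coset $gG(\bZ)$. Thickening each element on the right by a fixed small ball, and using \eqref{integrable}, we get
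\[
|\Phi_{s,j}|\ll\int_{|g|_\infty\asymp2^j}\sH'_\infty(g)^{-\Re s}\,dg\ll2^{-\delta_0j}.
\]
The function $\Phi_{s,j}$ vanishes unless $\hgt(\Lambda)\ll2^j$, and it is a sum of $2^{O(j)}$ terms. In these terms $\lambda_\infty=O(j+1)$, and left derivatives are combinations of right derivatives with coefficients $O(2^j)$. The other properties follow.
\end{proof}

\subsection{The non-archimedean places}
We use measures on the set of pairs consisting of a class in $G(\bQ_p)/G(\bZ_p)$ and a real number. Let $\mu_p$ give mass $\sH_p'(\Lambda)^{-s}$ to $(\Lambda,\lambda_p(\Lambda))$ for each $\Lambda$. Let $\mathbf 1_p$ be the unit mass at $(\bZ_p^2,0)$.

For $p\notin S$ and $\alpha\in J$, consider the sublattices $\Lambda$ of index $p^{b_\alpha}$ in $\{v\mid\ell_{i(\alpha)}(v)\equiv0\bmod p^{a_\alpha}\}$. Let $\nu_{p,\alpha}$ give mass $p^{-b_\alpha}$ to $(\Lambda,\sum_ic_iu_{\alpha,i}\log p)$ for each of them. Define $\varepsilon_p$ by
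\[
\mu_p=\mathbf 1_p+\sum_{\alpha\in J}p^{-1-z_\alpha}\nu_{p,\alpha}+\varepsilon_p,
\]
omitting the middle sum if $p\in S$.

The measure $p^{-1-z_\alpha}\nu_{p,\alpha}$ is the part of $\mu_p$ on the type of $\alpha$, plus a measure of mass $O(p^{-2+O(\delta_0)})$. On every other nonzero type we have $\log_p\sH'_p-b\ge\max(1+c,c(a+b))$ for some $c>0$, by Lemma \ref{types} and \S\ref{adjoint}. For $p\in S$ we use \eqref{integrable}. Altogether, uniformly in $s$,
\begin{equation}\label{remainder}
\sum_p\int\big(p\,|g|_p\,e^{|\lambda|}\big)^{\delta_0}\,d|\varepsilon_p|(g,\lambda)\ll1.
\end{equation}

\subsection{Meromorphic continuation}
Expand the product of the $\mu_p$ in \eqref{unfold}. Let $\omega$ run over the choices of a finite set of primes together with an atom of $\varepsilon_p$ at each of them. Each $\omega$ determines a lattice $\Lambda_0$, a real number $\lambda_\omega$, and a weight $\varepsilon_\omega(s)$ which is holomorphic in $s$. Let $n_0$ be the product of the primes which occur in $\omega$ or in $S$, and put $R_\omega=n_0[\bZ^2:\Lambda_0]e^{|\lambda_\omega|}$. By \eqref{remainder}, we have $\sum_\omega|\varepsilon_\omega(s)|R_\omega^{\delta_0}\ll1$.

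For $1<\Re s\le1+\delta_0$ all sums converge absolutely, and
\begin{equation}\label{expansion}
\sZ(s)=\sum_{\omega}\sum_{j\ge0}\varepsilon_\omega(s)\,2^{-\delta_0j}\,\sD_{\omega,j}(z).
\end{equation}
Here $\sD_{\omega,j}$ is the series of \S\ref{sect:series} formed with $\Lambda_0$, $n_0$ and $f(\Lambda,\lambda)=2^{\delta_0j}\Phi_{s,j}(\Lambda,\lambda+\lambda_\omega)$. We may take $R=(2^j(2+|s|)R_\omega)^{O(1)}$.

The function $f$ is holomorphic in $s$, and hence so is the integral in \eqref{laplace}. Each $\langle\xi,z\rangle$ is a positive multiple of $s-1$. Apply Proposition \ref{series} with $\delta'$ so small that the sums over $\omega$ and $j$ still converge. It follows that $(s-1)^{|\Xi|}\sZ(s)$ is holomorphic, and of polynomial growth, in a strip around $\Re s=1$. This proves Theorem \ref{zeta}, apart from the order of the pole.

\section{Manin's conjecture with Peyre's constant}\label{sect:peyre}

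We now let $s>1$ be real and tend to $1$. Take $\tau=1/2$ and write $b=b(L)$.

By \eqref{support}, the sum $\cS(t)$ vanishes unless $t_\alpha\ge-1$ and $u_i(t)\ge-O(\log R)$ for all $\alpha$ and $i$. It is also $O(\min(1,Re^{-\lambda(t)/2}))$. The cone $\cF$ is polyhedral, so these bounds give $\cS(t)\ll R^\epsilon\exp(-c\,\mathrm{dist}(t,\cF))$ for some $c=c(\epsilon)>0$. Hence $\sD(z)\ll R^\epsilon(s-1)^{-b}$. By \eqref{expansion}, the pole of $\sZ$ has order at most $b$.

By convexity, either $\cF$ contains a point at which all the $u_i$ are positive, or some $u_i$ vanishes on all of $\cF$. By Lemma \ref{sections}, the first alternative holds exactly when $L+K_X$ is rigid.

\subsection{The rigid case}
Here all the $c_i$ vanish, $\cF$ has nonempty interior in $\bR^J$, and $b=|J|$. Replacing every test function $f$ in \eqref{expansion} by the constant $\int_\cX f$ gives the contribution of the trivial representation,
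\[
\sZ_0(s)=\frac1{\mathrm{vol}(G(\bQ)\backslash G(\bA))}\int_{G(\bA)}\sH_L(g)^{-s}\,dg.
\]
Its Euler factors are positive and equal to $1+\sum_Jp^{-1-z_\alpha}+O(p^{-1-c})$. So it has a pole of order exactly $b$.

Fix $\omega$, $j$ and $\eta>0$. Suppose that all $t_\alpha$ and $|u_i(t)|$ exceed $\eta T$, and let $T\to\infty$. We repeat the proof of Lemma \ref{invariance} with $Y=e^{\eta T}$; now nothing is small. If $t\notin\cF$, then $\cS(t)=0$. If $t\in\cF$, we are in Case 1 or Case 3, and $F$ may be replaced by $\frac{\sigma(m)}m\int_\cX f$. The box sums of this last function tend to a limit.

We also have $(s-1)^b\sD_{\omega,j}(z)\ll1$, uniformly in $\omega$ and $j$. Letting $\eta\to0$ and using dominated convergence, we obtain
\begin{equation}\label{constant}
\lim_{s\to1}(s-1)^b\sZ(s)=\prod_{\alpha\in J}\kappa_\alpha\cdot\int_\cF e^{-\langle\kappa,t\rangle}dt\cdot\lim_{s\to1}(s-1)^b\sZ_0(s)>0.
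\end{equation}

\subsection{The anticanonical class}
This is a rigid case, in which $J$ indexes the whole boundary and $\cF$ is the whole dual of $\Eff(X)$. The variety $X$ is rational, and the Galois action on its geometric Picard group is trivial. So Peyre's prediction is $\lim_{s\to1}(s-1)^b\sZ(s)=\alpha(X)\tau(-\mathcal K_X)$, where $\tau(-\mathcal K_X)$ is the Tamagawa volume of $X(\bA)$ and $\alpha(X)$ is the integral of $e^{\langle K_X,\cdot\rangle}$ over $\cF$. The measure in this integral gives the lattice dual to $\Pic(X)$ covolume one. The boundary generates a subgroup of index two, so
\[
\alpha(X)=\frac12\int_\cF e^{-\langle\kappa,t\rangle}dt.
\]

For the Tamagawa measure, $G(\bQ)\backslash G(\bA)$ has volume $2$, and the local factors of $\int\sH_{-K_X}^{-s}\,dg$ at $s=1$ are the volumes of the $X(\bQ_v)$. Comparison with $\prod_\alpha\zeta(1+z_\alpha)$ gives
\[
\lim_{s\to1}(s-1)^b\sZ_0(s)=\frac{\tau(-\mathcal K_X)}{2\prod_\alpha\kappa_\alpha}.
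\]
Together with \eqref{constant}, this is Peyre's prediction.

For the blow-up of $\bP^3$ along a line, the two boundary components have $(a_\alpha,b_\alpha)=(0,1)$ and $(1,0)$. Then $\cF=\{0\le t_2\le t_1\}$ and $\alpha(X)=1/12$, in agreement with \cite{TBT}.

\subsection{The non-rigid case}
Suppose that $u_1$ vanishes on $\cF$. Let $\prod n_\alpha$ be squarefree and prime to $S$, with $\log n$ at bounded distance from $\cF$. Consider the lattices $\Lambda\subset\bZ^2$ which have the type of $\alpha$ at each $p\mid n_\alpha$ and are trivial at all other primes. Their number is $\gg m\prod_\alpha(\varphi(n_\alpha)/n_\alpha)^{O(1)}$.

Each of them has index $qm$ and satisfies $\ell_1(\Lambda)=q_1\bZ$. So it is homothetic to $\Lambda[x,y]$ with $y\asymp q_1^2/qm\asymp1$. It therefore has a basis $\gamma\in G(\bQ)$ in a fixed compact subset of $G(\bR)$. Since $\lambda(\log n)=O(1)$, we have $\sH_L(\gamma)\asymp\prod n_\alpha^{\kappa_\alpha}$. Summing over $n$ and using $\kappa_\alpha=b_\alpha+1$, we get
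\[
\sZ(s)\gg\int_\cF e^{-\langle z,t\rangle}dt\gg(s-1)^{-b},
\]
where $dt$ is Lebesgue measure on the span of $\cF$. This completes the proofs of Theorems \ref{zeta} and \ref{main}.

\section{Appendix: Two sieve inequalities}

Young's large sieve for rational numbers ordered by height \cite{Young} states that, for $N,U\ge1$ and arbitrary complex numbers $x_{a,b}$ indexed by coprime positive integers,
\[
\sum_{n\le N}\ \sum_{\substack{\chi\bmod n\\ \text{primitive}}}\Big|\sum_{ab\le U}x_{a,b}\,\chi(a)\overline\chi(b)\Big|^2\ll(NU)^\epsilon(N^2+U)\sum_{a,b}|x_{a,b}|^2.
\]
We need its dual, for functions on the whole projective line.

\begin{lemm}\label{largesieve}
Let $\Psi$ be a sum of functions on $\mathcal P$, each depending only on the coordinates at the primes dividing some integer up to $N$. Then
\[
\sum_{\substack{w\text{ primitive}\\0<|w_1w_2|\le U}}|\Psi(w)|^2\ll(NU)^\epsilon(N^2+U)\|\Psi\|_2^2.
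\]
\end{lemm}

The four primitive vectors with $w_1w_2=0$ do not affect \eqref{exceptional}.

\begin{proof}
A basis of the functions on $\bP^1(\bF_p)$ is given by
\[
1,\qquad\chi(w_1)\overline\chi(w_2)\ \ (\chi\ne1),\qquad\sqrt p\,\mathbf 1_{p\mid w_1},\qquad\sqrt p\,\mathbf 1_{p\mid w_2}.
\]
For a function of mean zero and norm one, the coefficient of $1$ is $O(p^{-1/2})$, and the other coefficients have $\ell^2$-norm $O(1)$. Taking tensor products, we can write
\[
\Psi(w)=\sum_{c_1\mid w_1,\ c_2\mid w_2}\sqrt{c_1c_2}\,\sum_\chi y_{c_1,c_2,\chi}\,\chi(w_1)\overline\chi(w_2).
\]
Here $\chi$ is primitive, and the level $d=c_1c_2\,\mathrm{cond}(\chi)$ is squarefree and at most $N$.

Let $\Psi=\sum_{n\le N}\Psi_n$ be the orthogonal decomposition into new functions. The coefficients of level $d$ have $\ell^2$-norm $\ll N^\epsilon\sum_{n\equiv0\,(d)}(d/n)^{1/2}\|\Psi_n\|_2$. By Cauchy's inequality, $\sum|y_{c_1,c_2,\chi}|^2\ll N^\epsilon\|\Psi\|_2^2$.

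Now apply Cauchy's inequality to the $O(U^\epsilon)$ pairs $(c_1,c_2)$, and substitute $w_1=\pm c_1a$ and $w_2=\pm c_2b$. By the dual of Young's inequality, each pair contributes
\[
\ll(NU)^\epsilon c_1c_2\Big(\frac{N^2}{(c_1c_2)^2}+\frac U{c_1c_2}\Big)\sum_\chi|y_{c_1,c_2,\chi}|^2.
\]
Summing over $c_1$ and $c_2$ proves the lemma.
\end{proof}

The second inequality is an application of Heath-Brown's square sieve \cite{HB}.

\begin{lemm}\label{squaresieve}
Let $W$ be a set of primitive vectors of length at most $U$, and let $2\le K,P\le U$. The number of pairs $(w,\tilde w)\in W^2$ for which $\det(w,\tilde w)=kc^2\ne0$, with integers $c$ and $|k|\le K$, is
\[
\ll U^\epsilon\big(|W|^2/P+PK|W|\big).
\]
\end{lemm}

\begin{proof}
We may assume that $P\ge(\log U)^3$. For each $k$, partition $W$ according to the image in $\bP^1(\bZ/k)$. Two vectors lie in the same class exactly when $k$ divides their determinant. Let $W_0$ be a class with $n$ elements, and let $\pi$ be the number of primes in $(P,2P]$. The number of pairs in $W_0$ for which $\det(w,\tilde w)/k$ is a nonzero square is
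\[
\ll\pi^{-2}\sum_{w,\tilde w\in W_0}\Big|\sum_{P<p\le2P}\Big(\frac{k\det(w,\tilde w)}p\Big)\Big|^2.
\]
On representatives of $\bP^1(\bF_p)$, the matrix of Legendre symbols of determinants has orthogonal rows of length $\sqrt p$. So for $p\ne p'$,
\[
\Big|\sum_{w,\tilde w\in W_0}\Big(\frac{\det(w,\tilde w)}{pp'}\Big)\Big|\le\sqrt{pp'}\ \#\{(w,\tilde w)\in W_0^2\mid\det(w,\tilde w)\equiv0\bmod pp'\}.
\]
The cardinalities on the right sum to $O(\pi^2n+n^2\log^2U)$. Thus $W_0$ contributes $\ll U^\epsilon(n^2/P+Pn)$. Summing over $k$ and the classes, we have $\sum n\ll K|W|$ and, by the divisor bound, $\sum n^2\ll K|W|+U^\epsilon|W|^2$.
\end{proof}

\end{document}
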